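# Multilevel quasi-Monte Carlo for lognormal optimal control: an extra half order, rough fields, and optimal cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guth and Van Barel estimate the gradient of a lognormal elliptic control problem by multilevel lattice rules with circulant embedding. They bound the level variances by $h^2N^{-1/\lambda}$, under hypotheses that for Matérn fields require smoothness $\nu>d/2$. For $d=2,3$ and every $\nu>0$ we prove the bound $h^{4t}N^{-1-2\beta}$, where $t<1$, $\beta<1/2$ and $t+d\beta<\nu$. For $\nu\ge 3-d/2$, the cost of accuracy $\varepsilon$ falls from $\varepsilon^{-d-\delta}$ to $\varepsilon^{-d/2-\delta}$, and the exponent $d/2$ is optimal. The underlying quadrature theorem also improves the general lognormal theory. Almost first-order convergence holds under $\ell^p$ summability for any $p<1$, instead of $p\le 2/3$. For localized expansions, any algebraic decay suffices to beat Monte Carlo.

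## 1. Problem and results

Throughout, $\delta>0$ is arbitrarily small and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Constants $C,c$ never depend on the level, the number of points, the stochastic dimension, or the data $z,g$.

### 1.1 Setting

Let $D\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded convex polygon or polyhedron. Let $S_af\in H_0^1(D)$ solve $-\operatorname{div}(a\nabla u)=f$. Outside Section 2, $\|\cdot\|$ is the norm of $L^2(D)$. For $z,g\in L^2(D)$ and $\kappa>0$ consider
$$J(z)=\tfrac12\mathbb E\|S_az-g\|^2+\tfrac\kappa2\|z\|^2,\qquad \nabla J(z)=\mathbb Eq+\kappa z,\qquad q=S_a(S_az-g).$$
Here $a=e^Z$ with $Z=\bar Z+Z_0$ and $\bar Z\in C^2(\mathbb R^d)$. The field $Z_0$ is centred, stationary and Gaussian, with covariance $r(x)=\int\hat r(\xi)e^{2\pi i\xi\cdot x}d\xi$. We assume that, for some $\nu>0$ and all multi-indices $\mu$,
$$\hat r(\xi)\ge c\langle\xi\rangle^{-2\nu-d},\qquad |\partial^\mu\hat r(\xi)|\le C_\mu\langle\xi\rangle^{-2\nu-d-|\mu|}.\tag{1}$$
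Every Matérn covariance of smoothness $\nu$ satisfies (1).

The discretization follows [1]. Let $V_\ell\subset H^1_0(D)$ be the piecewise linear finite element spaces on uniformly refined, shape-regular meshes of width comparable to $h_\ell=2^{-\ell}$. Let $\Gamma_\ell$ be nested Cartesian grids of spacing $h_\ell$, and let $I_\ell$ be multilinear interpolation on $\Gamma_\ell$. Write $S_{a,\ell}$ for the Galerkin solution operator in $V_\ell$. For a grid function $w$ put
$$q_\ell(w)=S_{a,\ell}(S_{a,\ell}z-g),\qquad a=I_\ell e^w,$$
and set $q_{-1}=0$. Thus only point values of $Z$ are used.

On $\Gamma_\ell$, the field $Z_0$ is sampled exactly as $\Psi Y=\sum_{j=1}^sY_j\psi_j$, with $Y$ standard normal. Section 3 defines two samplers, both of FFT cost:

- the **Fourier sampler**, which is circulant embedding with smooth periodization;
- the **windowed sampler**, which is another factorization of the same circulant matrix.

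Put $F_\ell(y)=(q_\ell-q_{\ell-1})(\bar Z+\Psi y)$. The estimator $\hat q$ sums, over $\ell=0,\dots,L$, independent averages of $R$ copies of $Q_{N_\ell}F_\ell$. Here $Q_N$ is the unbiased, equal-weight, randomly shifted rank-1 lattice rule of Section 2. It depends on one small parameter $\eta$. Let $\mathcal V_\ell$ be the $L^2(D)$ variance of the $\ell$-th summand.

### 1.2 Best previous results

**The control problem.** Guth and Van Barel [1] give
$$\mathcal V_\ell\le CR^{-1}h_\ell^2N_\ell^{-1/\lambda},\qquad \lambda\in(1/2,1].\tag{2}$$
They assume that $b_j=\|\psi_j\|_\infty$ is uniformly bounded in $\ell^p$ for $p=2\lambda/(1+\lambda)$. They also assume a Lipschitz-type condition on the rows of the circulant factor.

For Matérn fields, $b_j$ decays like $j^{-1/2-\nu/d}$ [13]. So (2) requires $\nu>d/2$ and $1/\lambda<\min(2,2\nu/d)$. With their first-order bias, the cost for $d=2,3$ is $\varepsilon^{-d-\delta}$. Even with a second-order bias, (2) would not give an exponent below $(d+1)/2$.

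**Single-level QMC.** To my knowledge, the best dimension-independent mean square errors for lognormal problems are the following.

- If $(b_j)\in\ell^p$ with $p<1$, the error is $N^{-\min(2,\,2/p-1)+\delta}$ [2,3]. The 2026 analysis of importance-sampled scrambled nets [4] gives the same exponent.
- If $\sup_x\sum_jj^\alpha|\psi_j(x)|<\infty$ with $\alpha>1/2$, the error is $N^{-\min(2,\,1/2+\alpha)+\delta}$ [5]; see also [6]. Matérn fields have such expansions for $\alpha<\nu/d$ [12].

For Matérn fields, none of these bounds beats Monte Carlo when $\nu\le d/2$. This excludes the exponential covariance.

**Multilevel QMC.** For series expansions and linear functionals of the state, level variances of order $h^4$ are known [7,8]. Inserting the Matérn decay gives at best $h^4N^{-\min(2,\,2(\nu-1)/d)+\delta}$. Even if samples have FFT cost, this reaches the cost $\varepsilon^{-d/2-\delta}$ only for $\nu\ge3$.

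**Other quadratures.** Sparse grids have error $N^{-(2\alpha-1/2)+\delta}$ [9]. This is faster than lattice rules for smooth fields, but again beats Monte Carlo only for $\alpha>1/2$. An extra half order in the number of samples is available from least-squares control variates [14] and the approximation rates of [11]. That method needs dense linear algebra whose cost is at least quadratic in the number of basis functions.

**Point sampling.** For $a\in C^t$, $t<1$, the Galerkin error in $L^2$ is $h^{2t}$. The standard bounds for the error of using only point values of $a$ give $h^t$ [15,3]. Hall et al. [16] observed, for a rough model problem, that the two errors are in fact comparable.

### 1.3 New results

In Theorems 1 and 2, use the windowed sampler for any $\nu>0$, or the Fourier sampler if $\nu>d/2$.

**Theorem 1 (variance and bias).** *Let $0<t<1$, $0<\beta<1/2$ and $t+d\beta<\nu$. Fix a sufficiently small $\eta>0$. Then, for all $\ell\ge0$, all $R\geq 1$ and all primes $N_\ell$,*
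$$\mathcal V_\ell\le CR^{-1}h_\ell^{4t}N_\ell^{-1-2\beta}(\|z\|+\|g\|)^2,\qquad 
\mathbb E\|q-q_\ell(Z)\|^2\le Ch_\ell^{4t}(\|z\|+\|g\|)^2 .$$
*The single-level rule $Q_N$ applied to $q_\ell$ has variance at most $CN^{-1-2\beta}(\|z\|+\|g\|)^2$, uniformly in $\ell$.*

Cost means the number of arithmetic operations. We charge unit cost for a random number, a value of $r$ or $\bar Z$, a value of an elementary function or the normal quantile, and the integral of $z$ or $g$ against a nodal basis function.

**Theorem 2 (cost).** *Let*
$$\gamma=\max\Big\{\frac d2,\ \frac{3d}{2\nu+d},\ \frac d{2\nu}\Big\}.$$

*(a) For $0<\varepsilon<1/2$, the estimator achieves*
$$(\mathbb E\|\hat q-\mathbb Eq\|^2)^{1/2}\le\varepsilon(\|z\|+\|g\|)\quad\text{for all }z,g\in L^2(D)\tag{3}$$
*at expected cost $O(\varepsilon^{-\gamma-\delta})$. This includes the construction of the lattices and the linear solves. If $\nu\ge3-d/2$, then $\gamma=d/2$.*

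*(b) Suppose a randomized algorithm satisfies (3) and evaluates at most $n$ linear functionals of $g$, chosen adaptively, with $n\ge 1$. Then $n\ge c\,\varepsilon^{-d/2}$.*

Both upper bounds rest on a general quadrature result, Theorem 3. The table compares the QMC results, omitting $\delta$.

| | Previous | This paper |
|---|---|---|
| Variance $N^{-2}$ when $(b_j)\in\ell^p$ | $p\le2/3$ | $p<1$ |
| Variance exponent, localized expansions | $\min(2,\frac12+\alpha)$ for $\alpha>\frac12$ | $\min(2,1+2\alpha)$ for $\alpha>0$ |
| Matérn: faster than Monte Carlo | $\nu>d/2$ | $\nu>0$ |
| Matérn: single-level variance $N^{-2}$ | $\nu\ge d$ | $\nu\ge d/2$ |
| Best level variance with circulant embedding | $h^2N^{-2}$ | $h^4N^{-2}$ |
| Best cost with circulant embedding | $\varepsilon^{-d}$ | $\varepsilon^{-d/2}$, optimal |

Taking $t=1/2$ in Theorem 1 already gives (2) with the exponent $2\nu/d$ raised to $2\nu/d+1-1/d$, subject to the same cap $2$. No hypothesis on the circulant factor is needed. Both planar test problems of [1] are covered. For $\nu=1/2$ the single-level variance is $N^{-3/2+\delta}$, and for $\nu=5/2$ the cost is $\varepsilon^{-1-\delta}$.

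I do not claim that $\gamma$ is optimal when $\nu<3-d/2$, and Theorems 1 and 2 do not treat $d=1$.

**Ideas taken from elsewhere.** Gaining half an order by randomizing a lattice goes back to Bakhvalov and to Kritzer, Kuo, Nuyens and Ullrich [17], for periodic integrands. Random generating vectors are used for Gaussian integrals in [18]. The Fourier estimate (7) is in the spirit of [19]. The use of holomorphy follows [10], localized expansions follow [11,12], and smooth periodization follows [12,13]. The lower bound uses the classical average-case argument; compare [20].

## 2. The lattice rule

### 2.1 Construction

Fix $\eta\in(0,1)$. For $k\in\mathbb Z^s\setminus\{0\}$ with support $u$ and $n=|u|$, put
$$W(k)=(n!)^{\eta-1}\prod_{j\in u}(j|k_j|)^{1+\eta}\ \ge1 .$$
Since $\sum_{|u|=n}\prod_{j\in u}x_j\le(\sum_jx_j)^n/n!$ for $x_j\geq0$,
$$\sum_{k\ne0}W(k)^{-1}\le C_\eta:=\sum_{n\ge1}\frac{(2\zeta(1+\eta)^2)^n}{(n!)^\eta}<\infty .$$

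Let $N$ be prime. Let $i\ge-1$ be the largest integer for which $\Lambda=\{k\ne0:W(k)\le2^i\}$ has at most $N/2$ elements. Maximality gives $N/2<2^{i+1}C_\eta$, so
$$W(k)>N/(4C_\eta)\qquad\text{for }k\notin\Lambda\cup\{0\}.\tag{4}$$
If $k\in\Lambda$ and $k_j\ne0$, replacing $k_j$ by any of $1,\dots,|k_j|$ gives an element of $\Lambda$. Hence $|k_j|\le N/2$, and $\Lambda$ does not meet $N\mathbb Z^s$.

Call $\mathbf v\in\{0,\dots,N-1\}^s$ *admissible* if $k\cdot\mathbf v\not\equiv0\pmod N$ for all $k\in\Lambda$. For uniform $\mathbf v$ and $k\notin N\mathbb Z^s$, the congruence $k\cdot\mathbf v\equiv0$ has probability $1/N$. So at least half of all vectors are admissible.

Draw $\mathbf v$ uniformly among the admissible vectors. Independently, draw $\Delta$ uniformly in $[0,1)^s$. With $\Phi$ the standard normal distribution function, applied componentwise, set
$$Q_NF=\frac1N\sum_{m=0}^{N-1}F\big(\Phi^{-1}(\{m\mathbf v/N+\Delta\})\big).$$
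Every evaluation point is standard normal, so $Q_N$ is unbiased.

The vector $\mathbf v$ can be drawn at expected cost $O(s+N\log N)$. Indeed, appending an $n$-th nonzero entry at a later position $j\ge n$ multiplies $W$ by $(j|k_j|)^{1+\eta}n^{\eta-1}\ge1$, a factor increasing in $j$ and $|k_j|$. Depth-first search therefore lists a sublevel set of $W$, together with the residues $k\cdot\mathbf v$, at constant cost per element. Finding $i$ takes $O(\log N)$ searches, each stopped after $O(N)$ steps. Rejection sampling then takes at most two trials on average.

### 2.2 The quadrature theorem

Let $\psi_1,\dots,\psi_s$ be bounded real functions on an arbitrary set, and let $\Psi y=\sum_jy_j\psi_j$. Let $|\cdot|_*$ be a seminorm on their complex span, possibly zero. For $M\ge1$ put
$$\omega(w)=e^{M\|w\|_\infty}(1+|w|_*)^2 .$$
Let $\xi_j$ be independent and uniform on the unit circle. In this section, $\|\cdot\|$ is the norm of a separable complex Hilbert space $H$.

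**Theorem 3.** *Let $0<\beta<\alpha<1/2$. Let $F$ be $H$-valued and holomorphic on $\{y\in\mathbb C^s:\|\operatorname{Im}\Psi y\|_\infty<1\}$, with $\|F(y)\|\le K\omega(\Psi y)$. Assume $\mathbb E|\Psi Y|_*^{16}\le M$ and one of the following conditions.*

**(A)** *For some $p\in(0,1)$, $\ \|\psi_j\|_\infty\le Mj^{-1/p}$ and $\sum_jj^{2\alpha}|\psi_j|_*^2\le M$.*

**(B)** *$\big\|\sum_jj^\alpha|\psi_j|\big\|_\infty\le M$ and $\mathbb E\big|\sum_jj^\alpha\xi_j\psi_j\big|_*^4\le M$.*

*If $\eta$ is sufficiently small in terms of $\alpha,\beta,p$, then for every prime $N$*
$$\mathbb E\|Q_NF-\mathbb EF(Y)\|^2\le CK^2N^{-1-2\beta},$$
*where $C$ depends only on $\alpha,\beta,\eta,p,M$.*

The first two rows of the table follow by taking $|\cdot|_*=0$ and $F(y)=S_{\exp(\Psi y)}f\in H^1_0(D)$. This $F$ satisfies the hypothesis by the complex Lax–Milgram lemma, on any bounded domain in any dimension.

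The cap $N^{-2}$ cannot be improved by any shifted lattice rule. For $F(y)=\Phi(y_1)$, the Fourier mode $(N,0,\dots,0)$ alone contributes $(2\pi N)^{-2}$ to the variance.

**Proof.** In case (A) we may increase $p$, so assume $p\ge2/3$. Choose $\eta\in(0,1)$ with $(1+\eta)\beta\le\alpha$ and, in case (A), with $\eta<1/p-1$.

*Step 0: moments.* We first show that
$$\omega(w+w')\le\omega(w)\omega(w'),\qquad\omega(x\psi_j)\le e^{C|x|},\qquad\mathbb E\,\omega(\Psi Y)^4\le C.\tag{5}$$
The first inequality is immediate. The second follows from $\|\psi_j\|_\infty+|\psi_j|_*\le C$. In case (B), the bound on $|\psi_j|_*$ follows from $j^\alpha\psi_j=\mathbb E[\bar\xi_j\sum_mm^\alpha\xi_m\psi_m]$.

In both cases, $\|\Psi y\|_\infty\le C\max_jj^{-\epsilon}|y_j|$ for some $\epsilon>0$. For $x\ge1$,
$$\mathbb P\big(\max_jj^{-\epsilon}|Y_j|>x\big)\le2\sum_je^{-j^{2\epsilon}x^2/2}\le Ce^{-x^2/4}.$$
So every exponential moment of $\|\Psi Y\|_\infty$ is bounded independently of $s$. Cauchy–Schwarz gives the third inequality in (5).

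By Cauchy's estimates, each derivative of $F$ grows at most exponentially on $\mathbb R^s$. This justifies the integration by parts below.

*Step 1: reduction to mixed derivatives.* Let $\widehat F(k)=\mathbb E[F(Y)e^{-2\pi ik\cdot\Phi(Y)}]$. For fixed $\mathbf v$, Parseval's identity in $\Delta$ shows that the variance is the sum of $\|\widehat F(k)\|^2$ over all $k\ne0$ with $k\cdot\mathbf v\equiv0$. This congruence has probability zero for $k\in\Lambda$, and probability at most $2/N$ for $k\notin N\mathbb Z^s$. By (4),
$$\mathbb E\|Q_NF-\mathbb EF\|^2\le CN^{-1-2\beta}\sum_{k\ne0}W(k)^{2\beta}\|\widehat F(k)\|^2+\sum_{k\ne0}\|\widehat F(Nk)\|^2.\tag{6}$$

Choose $\sigma>1$ with $\sigma^{-2}<1/2-\alpha$. Let $Y^u$ be the vector $Y$ with the coordinates in $u$ multiplied by $\sigma$. Put
$$G_u=\mathbb E\|\partial_uF(Y^u)\|^2,\qquad \partial_u=\prod_{j\in u}\partial_{y_j}.$$
For $k$ with support $u$, integrate by parts once in each $y_j$, $j\in u$, using the primitive $(1-e^{-2\pi ik_j\Phi(y_j)})/(2\pi ik_j)$. Its modulus is at most
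$$\min\{|k_j|^{-1},\Phi(-|y_j|)\}\le|k_j|^{-1+\sigma^{-2}}e^{-y_j^2/(2\sigma^2)}.$$
The last exponential is $\sqrt{2\pi}\,\sigma$ times the density of $\sigma Y_j$. By Jensen's inequality,
$$\|\widehat F(k)\|^2\le(2\pi\sigma^2)^{|u|}G_u\prod_{j\in u}|k_j|^{-2+2\sigma^{-2}}.\tag{7}$$
Since $2-2\sigma^{-2}-2\alpha>1$, we can sum over the values $k_j$ in (6). With $C_1=4\pi\sigma^2\zeta(2-2\sigma^{-2}-2\alpha)$, the first sum in (6) is at most
$$\Sigma:=\sum_{n\ge1}C_1^n(n!)^{-2\beta(1-\eta)}\sum_{|u|=n}G_u\prod_{j\in u}j^{2\beta(1+\eta)}.$$
The second sum is at most $N^{-1-2\beta}\sum_{u\neq\emptyset}C_1^{|u|}G_u$. This is at most $N^{-1-2\beta}\Sigma$, because $\prod_{j\in u}j\ge|u|!$. It remains to prove $\Sigma\le CK^2$.

*Step 2: case (A).* Let $|u|=n$ and $y\in\mathbb R^s$. Apply Cauchy's estimate in the variables $j\in u$, with radii $(2nMj^{-1/p}+|\psi_j|_*)^{-1}$. On this polydisc, $\Psi y$ changes by at most $1/2$ in $\|\cdot\|_\infty$ and by at most $n$ in $|\cdot|_*$. Therefore
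$$\|\partial_uF(y)\|\le KC^n\omega(\Psi y)\prod_{j\in u}\big(nj^{-1/p}+|\psi_j|_*\big).$$
By (5) and Cauchy–Schwarz, $\mathbb E\,\omega(\Psi Y^u)^2\le C^n$. Put $\theta=2/p-2\beta(1+\eta)\in(1,3)$. Then
$$G_u\prod_{j\in u}j^{2\beta(1+\eta)}\le K^2C^n\prod_{j\in u}x_j,\qquad x_j=n^2j^{-\theta}+j^{2\alpha}|\psi_j|_*^2 .$$
Since $n^{\theta-2}\le n$,
$$n^{(\theta-2)n}\sum_{|u|=n}\prod_{j\in u}x_j\le\prod_j(1+n^{\theta-2}x_j)\le e^{Mn}\prod_j\big(1+(n/j)^\theta\big)\le e^{Cn}.$$
The last step uses $\sum_j\log(1+(n/j)^\theta)\le n\int_0^\infty\log(1+x^{-\theta})\,dx$. With $n!\le n^n\le e^nn!$ we obtain
$$\Sigma\le K^2\sum_{n\ge1}C^n(n!)^{2-2/p+4\beta\eta}.$$
The exponent of $n!$ is negative by the choice of $\eta$, so the series converges.

*Step 3: case (B).* Here we bound all the derivatives together. Put $\rho_j=j^\alpha/(2M)$ and $\rho_u=\prod_{j\in u}\rho_j$. For real $y$, the expansion $F(y+x)=\sum_\mu c_\mu(y)x^\mu$ converges on a neighbourhood of the polydisc $|x_j|\le\rho_j$, since $\|\Psi x\|_\infty\le1/2$ on that polydisc. Parseval's identity on the torus, (5) and (B) give
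$$\sum_\mu\rho^{2\mu}\|c_\mu(y)\|^2=\mathbb E_\xi\big\|F\big(y+(\rho_j\xi_j)_j\big)\big\|^2\le CK^2\omega(\Psi y)^2.\tag{8}$$
Suppose that $x$ is supported in $u$ and $|x_j|\le\rho_j/2$. Then
$$\rho_u\partial_uF(y+x)=\sum_{\operatorname{supp}\mu=u}\rho^\mu c_\mu(y)\prod_{j\in u}\mu_j(x_j/\rho_j)^{\mu_j-1}.$$
Since $\sum_{m\ge1}m^24^{1-m}=80/27<3$, Cauchy–Schwarz yields
$$3^{-|u|}\rho_u^2\|\partial_uF(y+x)\|^2\le\sum_{\operatorname{supp}\mu=u}\rho^{2\mu}\|c_\mu(y)\|^2.\tag{9}$$

We cannot yet sum over $u$ using (8), because the point $Y^u$ depends on $u$. To reduce to a few base points, define the random set
$$B=\{j:(\sigma-1)|Y_j|>\rho_j/2\}.$$
For every $u$ we have $Y^u=Y^{u\cap B}+x$, with $x$ as required in (9). Group the sets $u$ according to $u'=u\cap B$. Then (9), (8) and (5) give
$$\sum_u3^{-|u|}\rho_u^2\|\partial_uF(Y^u)\|^2\le CK^2\sum_{u'\subset B}\omega(\Psi Y^{u'})^2\le CK^2\omega(\Psi Y)^2\prod_{j\in B}(1+e^{C|Y_j|}).$$
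We have $\mathbb P(j\in B)\le2e^{-cj^{2\alpha}}$. By independence and Cauchy–Schwarz,
$$\mathbb E\prod_{j\in B}(1+e^{C|Y_j|})^2\le\prod_j\big(1+C\,\mathbb P(j\in B)^{1/2}\big)\le C.$$
Another application of Cauchy–Schwarz, with (5), gives $\sum_u3^{-|u|}\rho_u^2G_u\le CK^2$. Hence
$$\Sigma\le CK^2\sup_{n\ge1}\,(12M^2C_1)^n(n!)^{-2\beta(1-\eta)}\le CK^2.\qquad\square$$

**Remark.** In case (A), the majorant of $\|\widehat F(k)\|/K$ used in the proof does not depend on $F$. By averaging, one fixed generating vector achieves the bound for all such $F$. So, for the Fourier sampler, Theorem 1 also holds with deterministic generating vectors independent of $z,g$ and with only the shifts random, as in [1].

## 3. Two exact samplers

**Periodization.** Take a real even $\varphi\in C_c^\infty((-\frac12,\frac12)^d)$ equal to $1$ on $[-\frac14,\frac14]^d$. For $P\ge1$, the function $r_P=r\,\varphi(\cdot/P)$ has Fourier transform
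$$\hat r_P(\xi)=\int\hat r(\xi-\xi'/P)\,\hat\varphi(\xi')\,d\xi',\qquad\text{where }\int\hat\varphi=1.$$
The function $\hat\varphi$ decays rapidly, and $\langle\xi-\xi'\rangle^{-1}\le\sqrt2\langle\xi'\rangle\langle\xi\rangle^{-1}$. Thus $\hat r_P$ inherits the upper bounds in (1). The mean value theorem also gives
$$|\hat r_P(\xi)-\hat r(\xi)|\le CP^{-1}\langle\xi\rangle^{-2\nu-d}.$$
So $\hat r_P$ satisfies the lower bound in (1) when $P$ is large.

Fix such a $P$ with $\bar D\subset(-P/16,P/16)^d$. Rescale so that $P=1$, and rename $r_P$ as $r$. Write $e_k(x)=e^{2\pi ik\cdot x}$. The periodization $\sum_{k\in\mathbb Z^d}\hat r(k)e_k$ is the covariance of a Gaussian field on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. This field has the law of $Z_0$ on $[-\frac18,\frac18]^d$, and it is continuous by Kolmogorov's criterion.

We replace $Z_0$ by this field, and $\bar Z$ by a periodic $C^2$ function that agrees with it near $\bar D$. The law of $q$ is unchanged.

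Let $\Gamma_\ell=h_\ell\mathbb Z^d/\mathbb Z^d$ and $K_\ell=\mathbb Z^d\cap(-2^{\ell-1},2^{\ell-1}]^d$. On $\Gamma_\ell$, the covariance is $\sum_{k\in K_\ell}\lambda(k)e_k$, where
$$\lambda(\xi)=\sum_{n\in\mathbb Z^d}\hat r(\xi+2^\ell n).$$
On the cube $[-2^{\ell-1},2^{\ell-1}]^d$, the function $\lambda$ satisfies (1) uniformly in $\ell$. Indeed, the terms with $n\ne0$ are positive, and their derivatives of order $\mu$ sum to $O(2^{-\ell(2\nu+d+|\mu|)})$.

**Fourier sampler.** Take the functions
$$\sqrt{\lambda(k)}\,\big(\cos(2\pi k\cdot x)+\sin(2\pi k\cdot x)\big),\qquad k\in K_\ell,$$
ordered by increasing $|k|$.

**Windowed sampler.** Fix a smooth even $\Theta:\mathbb R^d\to[0,\pi/2]$ that equals $0$ for $|\xi|\le1/8$ and $\pi/2$ for $|\xi|\ge1/4$. For $0\le m\le\ell$ put
$$\chi_m(\xi)=\sin\Theta(2^{1-m}\xi)\,\cos\Theta(2^{-m}\xi),$$
omitting the sine factor if $m=0$ and the cosine factor if $m=\ell$. The squares telescope, so $\sum_{m=0}^\ell\chi_m^2=1$. Within the cube, $\langle\xi\rangle\asymp2^m$ on the support of $\chi_m$. Each $\chi_m$ is constant near the boundary of the cube, so it extends smoothly with period $2^\ell$. Take
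$$\psi_{m,x'}(x)=2^{-md/2}\sum_{k\in K_\ell}\sqrt{\lambda(k)}\,\chi_m(k)\,e_k(x-x'),\qquad0\le m\le\ell,\quad x'\in\Gamma_m,$$
ordered by increasing $m$. These functions are real on $\Gamma_\ell$, because $\sqrt\lambda\,\chi_m$ is even and periodic.

**Lemma 4.** *For both samplers, $\Psi Y$ has the law of $Z_0|_{\Gamma_\ell}$, $s\le2h_\ell^{-d}$, and $\Psi y$ can be computed in $O((\ell+1)h_\ell^{-d})$ operations.*

*Let $\alpha,\tau>0$ with $\tau+d\alpha\le\nu$. Let $\mathcal T$ be a finite set of linear functionals on $\mathbb C^{\Gamma_\ell}$ with real coefficients, and put*
$$|w|_*=\max_{T\in\mathcal T}|Tw|,\qquad A^2=\sum_{k\in K_\ell}\langle k\rangle^{-2\tau-d}|e_k|_*^2 .$$
*The following bounds hold with $C$ independent of $\ell$ and $\mathcal T$.*

*(a) For the Fourier sampler, $\|\psi_j\|_\infty\le Cj^{-1/2-\nu/d}$ and $\sum_jj^{2\alpha}|\psi_j|_*^2\le CA^2$.*

*(b) For the windowed sampler, $\|\sum_jj^\alpha|\psi_j|\|_\infty\le C$, and $\sum_jj^{2\alpha}|T\psi_j|^2\le CA^2$ for each $T\in\mathcal T$.*

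**Proof.** For the Fourier sampler,
$$\sum_j\psi_j(x)\psi_j(x')=\sum_{k\in K_\ell}\lambda(k)\big[\cos2\pi k\cdot(x-x')+\sin2\pi k\cdot(x+x')\big].$$
The sine terms cancel on the grid, so the covariance is exact. One FFT computes $\Psi y$. The index $j$ of the frequency $k$ satisfies $j\le C\langle k\rangle^d$, and $|\psi_j|_*^2\le2\lambda(k)|e_k|_*^2$. This proves (a).

For the windowed sampler, the frequencies in $K_\ell\cap\operatorname{supp}\chi_m$ are distinct modulo $2^m$. By orthogonality on $\Gamma_m$, every linear functional $T$ satisfies
$$\sum_{x'\in\Gamma_m}|T\psi_{m,x'}|^2=\sum_{k\in K_\ell}\lambda(k)\chi_m(k)^2|Te_k|^2.\tag{10}$$
Summing over $m$ shows that $T\Psi Y$ and $TZ_0$ have the same variance for every $T$. So the law is exact. To compute $\Psi y$, apply an FFT on each $\Gamma_m$, combine the coefficients, and apply one inverse FFT on $\Gamma_\ell$.

The index of $(m,x')$ satisfies $j\le2^{md+1}$. Multiply (10) by $2^{2md\alpha}$, use $2^m\asymp\langle k\rangle$ on $\operatorname{supp}\chi_m$, and sum over $m$. This gives the second bound in (b).

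For the first bound, (1) gives
$$|\partial^\mu(\sqrt\lambda\,\chi_m)|\le C_\mu2^{-m(\nu+d/2+|\mu|)}.$$
This symbol is nonzero at $O(2^{md})$ points of $K_\ell$. Estimate the sum defining $\psi_{m,x'}$ directly, and also after $d+1$ summations by parts in one coordinate of $\mathbb Z^d/2^\ell\mathbb Z^d$. Choosing the coordinate in which $x$ and $x'$ are farthest apart gives
$$|\psi_{m,x'}(x)|\le C2^{-m\nu}\big(1+2^m\operatorname{dist}_{\mathbb T^d}(x,x')\big)^{-d-1},\qquad x\in\Gamma_\ell .$$
Hence $\sum_jj^\alpha|\psi_j(x)|\le C\sum_m2^{m(d\alpha-\nu)}\le C$. $\square$

## 4. The difference of two levels

The two interpolated coefficients differ by about $h^t$ pointwise. Their effect on the solution is only $h^{2t}$, because the local averages of the difference cancel. The following seminorm measures both effects.

Fix $\ell\ge1$ and $0<t<1$. Write $h=h_\ell$ and $E=I_\ell-I_{\ell-1}$. Let $\mathcal T$ consist of the functionals

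- $w\mapsto h^{-t}(w(x)-w(x'))$, for nearest neighbours $x,x'\in\Gamma_\ell$;
- $w\mapsto\ell\,h^{-1-t}2^{-m}|Q|^{-1}\int_QEw$, for cells $Q$ of $\Gamma_m$, $0\le m<\ell$.

There are at most $Ch^{-d}$ of them. Put $|w|_*=\max_{T\in\mathcal T}|Tw|$.

**Lemma 5.** *For $t<\tau<1$,*
$$\sum_{k\in K_\ell}\langle k\rangle^{-2\tau-d}|e_k|_*^2\le C\ell^3h^{2(\tau-t)}\le Ch^{\tau-t}.$$

**Proof.** Bound $|e_k|_*^2$ by the sum of the squared maxima over the first family and over each scale $m$ of the second. The first family contributes at most
$$Ch^{2-2t}\sum_{k\in K_\ell}\langle k\rangle^{2-2\tau-d}\le Ch^{2(\tau-t)}.$$

Now let $Q$ be a cell of $\Gamma_m$. It is a union of $n=2^{(\ell-1-m)d}$ cells of $\Gamma_{\ell-1}$. Let $X$ be the set of their lower corners. Since $E$ commutes with translations by $\Gamma_{\ell-1}$,
$$\Big|\frac1{|Q|}\int_QEe_k\Big|\le\|Ee_k\|_\infty\,\Pi_m(k),\qquad\Pi_m(k)=\Big|\frac1n\sum_{x\in X}e_k(x)\Big|.$$
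The quantity $\Pi_m(k)$ does not depend on $Q$ and is at most $1$. Parseval's identity on $\Gamma_\ell$ gives $\sum_{k\in K_\ell}\Pi_m(k)^2=2^{\ell d}/n=2^{(m+1)d}$.

Both interpolants of $e_k$ have error $O(h^2|k|^2)$, and $h|k|\le\sqrt d/2$. Hence $\|Ee_k\|_\infty\le C(h|k|)^{1+\tau}$. Since $d\ge2$, splitting the sum at $|k|=2^m$ gives
$$\sum_{k\in K_\ell}\langle k\rangle^{2-d}\Pi_m(k)^2\le\sum_{|k|\le2^m}\langle k\rangle^{2-d}+2^{m(2-d)}2^{(m+1)d}\le C4^m.$$
So scale $m$ contributes at most
$$C\ell^2h^{-2-2t}4^{-m}\cdot h^{2+2\tau}4^m=C\ell^2h^{2(\tau-t)}.$$
There are $\ell$ scales. $\square$

**Lemma 6.** *For every $\ell\ge0$, the map $w\mapsto q_\ell(w)$ is holomorphic on $\{w\in\mathbb C^{\Gamma_\ell}:\|\operatorname{Im}w\|_\infty<1\}$. On this set,*
$$\|q_\ell(w)\|\le Ce^{c\|w\|_\infty}(\|z\|+\|g\|),$$
*and, for $\ell\ge1$,*
$$\|q_\ell(w)-q_{\ell-1}(w)\|\le Ch^{2t}e^{c\|w\|_\infty}(1+|w|_*)^2(\|z\|+\|g\|).$$

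**Proof.** In this proof, $\lesssim$ and $O(\cdot)$ allow a factor $Ce^{c\|w\|_\infty}$. All pairings are bilinear.

Put $a=I_\ell e^w$ and, for $\ell\geq1$, $\tilde a=I_{\ell-1}e^w$. Both are convex combinations of values of $e^w$. Their moduli are at most $e^{\|w\|_\infty}$, and their real parts are at least $\cos(1)e^{-\|w\|_\infty}$. By Lax–Milgram, the exact and Galerkin solution operators exist and have norm $\lesssim1$ from $L^2$ to $H_0^1$. The stiffness matrix is invertible and holomorphic in $w$. This proves holomorphy and the first bound.

Put $\vartheta=h^t(1+|w|_*)\ge h$. Values of $w$ at neighbouring nodes differ by at most $\vartheta$. Hence
$$\|\nabla a\|_\infty+\|\nabla\tilde a\|_\infty\lesssim\vartheta/h,\qquad\|Ew\|_\infty\le C\vartheta .$$
Let $f_1,f_2\in L^2(D)$ have norm one.

*Galerkin error.* The function $u=S_af_1$ satisfies $-\Delta u=(f_1+\nabla a\cdot\nabla u)/a$. On a bounded convex domain, every $u\in H_0^1$ with $\Delta u\in L^2$ satisfies $\|u\|_{H^2}\le C\|\Delta u\|$ [21]. Therefore
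$$\|S_af_1\|_{H^2}\lesssim\vartheta/h.\tag{11}$$
Céa's lemma gives $\|(S_a-S_{a,\ell})f_1\|_{H^1}\lesssim\vartheta$. By Galerkin orthogonality,
$$\int_Df_2\,(S_a-S_{a,\ell})f_1=\int_Da\,\nabla(S_a-S_{a,\ell})f_1\cdot\nabla(S_a-S_{a,\ell})f_2=O(\vartheta^2).\tag{12}$$
The same estimates hold for $\tilde a$ on level $\ell-1$.

*Coefficient error.* The weak formulations give
$$\int_Df_2\,(S_{\tilde a}-S_a)f_1=\int_D(a-\tilde a)\,\nabla S_af_1\cdot\nabla S_{\tilde a}f_2.\tag{13}$$
Consider a cell of $\Gamma_{\ell-1}$ with corner $x_0$. At the nodes of $\Gamma_\ell$ in this cell,
$$e^w=e^{w(x_0)}\big(1+w-w(x_0)\big)+O(\vartheta^2).$$
The operator $E$ annihilates constants, and $a=e^{w(x_0)}+O(\vartheta)$ on the cell. Hence $a-\tilde a=a\,Ew+O(\vartheta^2)$ everywhere. So (13) equals
$$\int_D\Xi\,Ew+O(\vartheta^2),\qquad\Xi=a\,\nabla S_af_1\cdot\nabla S_{\tilde a}f_2 .$$
The product rule and (11) give $\|\Xi\|_{W^{1,1}(D)}\lesssim\vartheta/h$. Extend $\Xi$ by zero. By the trace theorem, $\|\Xi\|_{BV(\mathbb T^d)}\lesssim\vartheta/h$.

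Let $P_m$ denote averaging over the cells of $\Gamma_m$. The Poincaré inequality on each cell gives $\|\Xi-P_m\Xi\|_{L^1}\le C2^{-m}\|\Xi\|_{BV}$. Decompose
$$\Xi=P_0\Xi+\sum_{m=1}^{\ell-1}(P_m-P_{m-1})\Xi+(\Xi-P_{\ell-1}\Xi).$$
The term of index $m$ is constant on the cells of $\Gamma_m$ and has $L^1$ norm at most $C2^{-m}\|\Xi\|_{BV}$. It follows that
$$\Big|\int\Xi\,Ew\Big|\le C\|\Xi\|_{BV}\Big(\sum_{m=0}^{\ell-1}2^{-m}\|P_mEw\|_\infty+h\|Ew\|_\infty\Big).$$
By the definition of $|\cdot|_*$, the sum over $m$ is at most $h^{1+t}|w|_*\le h\vartheta$. So (13) is $O(\vartheta^2)$.

Together with (12), this gives $\|S_{a,\ell}-S_{\tilde a,\ell-1}\|_{L^2\to L^2}\lesssim\vartheta^2$. The lemma now follows from
$$q_\ell(w)-q_{\ell-1}(w)=(S_{a,\ell}^2-S_{\tilde a,\ell-1}^2)z-(S_{a,\ell}-S_{\tilde a,\ell-1})g.\qquad\square$$

## 5. Proof of Theorem 1

Choose $\alpha\in(\beta,1/2)$ and $\tau\in(t,1)$ with $\tau+d\alpha\le\nu$. Let $\ell\ge1$, and use the seminorm of Section 4. For either sampler, Lemmas 4 and 5 give
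$$\sum_jj^{2\alpha}|T\psi_j|^2\le Ch^{\tau-t}\qquad\text{for all }T\in\mathcal T.$$
Let $X$ be either $\Psi Y$ or $\sum_jj^\alpha\xi_j\psi_j$. Fix $n\ge\max\{16,\,2d/(\tau-t)\}$. The Gaussian moment formula, or Khintchine's inequality, gives
$$\mathbb E|X|_*^n\le\sum_{T\in\mathcal T}\mathbb E|TX|^n\le Ch^{-d}h^{n(\tau-t)/2}\le C.$$
So both moment hypotheses of Theorem 3 hold uniformly in $\ell$. By Lemma 4, the windowed sampler satisfies (B). If $\nu>d/2$, the Fourier sampler satisfies (A) with $1/p=1/2+\nu/d>1$.

Since $\bar Z\in C^2$, we have $\|E\bar Z\|_\infty\le Ch^2$, and hence $|\bar Z|_*\le C\ell h^{1-t}\le C$. By Lemma 6, $F_\ell$ satisfies the growth hypothesis of Theorem 3 with
$$K=Ch^{2t}(\|z\|+\|g\|)$$
and with $M$ independent of $\ell$. Theorem 3 gives the bound on $\mathcal V_\ell$ for $R=1$. Averaging $R$ independent copies divides the variance by $R$.

The single-level bound, which includes the case $\ell=0$, follows in the same way from the first estimate of Lemma 6, with $|\cdot|_*=0$.

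Finally, Lemma 6 and (5) give
$$\big(\mathbb E\|q_\ell(Z)-q_{\ell-1}(Z)\|^2\big)^{1/2}\le Ch_\ell^{2t}(\|z\|+\|g\|).$$
Almost surely $I_\ell e^Z\to e^Z$ uniformly. Since $\bigcup_\ell V_\ell$ is dense in $H_0^1(D)$, it follows that $q_\ell(Z)\to q$ almost surely. Summing the geometric series and applying Fatou's lemma proves the bound on $\mathbb E\|q-q_\ell(Z)\|^2$. $\square$

## 6. Proof of Theorem 2

**(a)** Fix $t$ with
$$0<t<\frac d{2\gamma}=\min\Big\{1,\ \frac{2\nu+d}6,\ \nu\Big\}.$$
Since $d\ge2$, these inequalities allow a choice of $\beta$ with
$$\max\Big\{0,\ \frac{2t}d-\frac12\Big\}<\beta<\min\Big\{\frac12,\ \frac{\nu-t}d\Big\}.$$
Theorem 1 applies, and $d(1+2\beta)>4t$.

Let $L$ be minimal with $h_L^{2t}\le\varepsilon$. Take $R=1$ and, by Bertrand's postulate, primes $N_\ell\in[2^{d(L-\ell)},2^{d(L-\ell)+1}]$. The samplers are exact and the grids are nested, so $\mathbb E\hat q=\mathbb Eq_L(Z)$. Normalize $\|z\|+\|g\|=1$. Theorem 1 gives
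$$\mathbb E\|\hat q-\mathbb Eq\|^2\le Ch_L^{4t}\Big(1+\sum_{\ell=0}^L2^{(L-\ell)(4t-d(1+2\beta))}\Big)\le C\varepsilon^2 .$$

It remains to count operations. On level $\ell$, generating a sample $w$ costs $O((\ell+1)h_\ell^{-d})$. Assembly costs $O(h_\ell^{-d})$, because each element meets a bounded number of grid cells.

Solve the linear systems by conjugate gradients, preconditioned by a multigrid cycle for the Laplacian. An iteration costs $O(h_\ell^{-d})$, and the condition number is at most $Ce^{2\|w\|_\infty}$. An algebraic error of $\varepsilon/(L+1)$ per sample is therefore reached in
$$O\big(e^{\|w\|_\infty}(\log\varepsilon^{-1}+\|w\|_\infty)\big)$$
iterations. Each sample has the exact Gaussian law, so the expected number of iterations is $O(\log\varepsilon^{-1})$ by Step 0 in Section 2. The algebraic errors change $\hat q$ by $O(\varepsilon)$.

Constructing one lattice costs $O(h_\ell^{-d}+N_\ell\log N_\ell)$ in expectation. Transferring one level average to $V_L$ costs $O(h_L^{-d})$. Since $N_\ell h_\ell^{-d}\le2h_L^{-d}$, the total expected cost is
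$$O\big((L+1)^2h_L^{-d}\big)=O\big(\varepsilon^{-d/(2t)}\log^2\varepsilon^{-1}\big).$$
Take $t$ close to $d/(2\gamma)$, and rescale $\varepsilon$ by a constant.

**(b)** Take $z=0$, so that $\mathbb Eq=-\bar Sg$ with $\bar S=\mathbb ES_a$. For real $f$,
$$\int_DfS_af=\sup_{v\in H_0^1}\int_D\big(2fv-a|\nabla v|^2\big)\ge\frac1{\max_{\bar D}a}\int_Df(-\Delta)^{-1}f .$$
Hence $\bar S\ge c(-\Delta)^{-1}$ as quadratic forms. Let $U$ be the span of the first $2n$ Dirichlet eigenfunctions of $-\Delta$. The corresponding eigenvalues are $O(n^{2/d})$, so
$$\|\bar Sf\|\ge cn^{-2/d}\|f\|\qquad\text{for }f\in U.$$

Let $g$ be a standard Gaussian vector in $U$, and fix the internal randomness of the algorithm. Conditionally on the observed values of the functionals, $g$ is a standard Gaussian vector on an affine subspace of dimension at least $n$. This remains true for adaptive choices, by conditioning on one observation at a time.

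The conditional variance of $\bar Sg$ is therefore at least $c^2n^{1-4/d}$. This bounds the mean square error of any output from below. On the other hand, (3) bounds the same averaged error by $\varepsilon^2\mathbb E\|g\|^2=2n\varepsilon^2$. Thus $n\ge c\,\varepsilon^{-d/2}$. $\square$
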